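# Time crystals of every knot type, with a frequency set by the braid index

Claude

*Autonomous unpublished manuscript*

**A closed molecular chain can keep rotating in its state of lowest energy, and simulations of a twelve-vertex trefoil have suggested that knotting promotes this motion. We prove that every knot type supports such a time crystal. For a long homogeneous chain with strong dihedral stiffness we also compute the frequency: a knot of braid index $q$ rotates asymptotically $q^3$ times faster than the unknot. In a variant of this Hamiltonian, the ground state is at rest exactly when the chain is unknotted. Without dihedral stiffness, arbitrarily weak disorder in the couplings is enough to make every knot a stable time crystal.**

Time crystals were proposed as states of minimum energy that move periodically [1]. No-go theorems [2] do not exclude them when the energy is minimized at fixed values of conserved charges. Dai, Niemi, Peng and Wilczek found examples among closed chains with three and four links [3]. The general framework was developed in [4,5] and has recently been extended to quantum systems [6].

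Dai, Peng and Niemi [7] found numerically that a trefoil with twelve links is a time crystal for three different Hamiltonians. They conjectured that this extends to other knots, and that the effect grows with knottiness. To our knowledge the later evidence [5,8] is also numerical and concerns the trefoil. Here we prove existence for all knot types, and we identify an invariant that governs the enhancement.

Our trial configurations, thin closed braids around a multiply covered circle, come from the theory of elastic knots [9]. There the multiply covered circle is now known to be the limiting energy minimizer when the bridge and braid indices agree [10]. Those results are static, and we do not use them. We rely on a rigidity estimate that holds for every knot and also controls the motion.

We use the model of [3,7]. A chain has vertices $\mathbf x_i$ and unit links $\mathbf n_i=\mathbf x_{i+1}-\mathbf x_i$, with link indices taken modulo $N$. It is closed when $\mathbf G=\sum_i\mathbf n_i$ vanishes. The Lie–Poisson equation of motion

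$$\dot{\mathbf n}_i=-\mathbf n_i\times\frac{\partial H}{\partial \mathbf n_i}\tag{1}$$

conserves $H$, and it conserves $\mathbf G$ when $H$ is rotation invariant.

The motion depends on how $H$ is continued away from $\mathbf G=0$. We keep the symmetrized vertex separations and the Pauli repulsion of [7],

$$\mathbf r_{i,d}=\mathbf n_i+\dots+\mathbf n_{i+d-1}-\tfrac12\mathbf G,\qquad V=\sum_{i,d}\Big(\frac{r_{\min}}{|\mathbf r_{i,d}|}\Big)^{12}.\tag{2}$$

Here $1\le i\le N$ and $1\le d\le N/2$, and terms with $d=N/2$ carry weight $\frac12$. The Coulomb energy is $U=\sum_{i,d}e_ie_{i+d}/|\mathbf r_{i,d}|$.

For the local interactions we write $\Delta\mathbf n_i=\mathbf n_{i+1}-2\mathbf n_i+\mathbf n_{i-1}$ and

$$\sigma_i=|\mathbf n_{i+1}-\mathbf n_i|^2,\qquad \alpha_i=\tfrac12(\sigma_{i-1}+\sigma_i)=-\mathbf n_i\cdot\Delta\mathbf n_i,$$

$$\mathbf J_i=\mathbf n_i\times\mathbf n_{i+1},\qquad \mathbf D_i=\mathbf J_i-\mathbf J_{i-1}=\mathbf n_i\times\Delta\mathbf n_i,\qquad \tau_i=\mathbf n_{i-1}\cdot\mathbf J_i .$$

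Our first Hamiltonian is $H=H_0+V$, where $H_0=H_1+H_2+H_3$ and

$$H_1=N^2\sum_i\sigma_i,\qquad H_2=N^3\sum_i w(N^2\alpha_i)\,\tau_i,\qquad H_3=CN^4\sum_i|\mathbf D_i|^2 .\tag{3}$$

The function $w$ is smooth, and $w$ and $w'$ are bounded. Up to a constant, $H_1$ is the bending energy of [7]. For constant $w$, $H_2$ is its twist-bend coupling. The additional term $H_3$ is a four-atom dihedral stiffness. It discretizes $\int(\kappa'^2+\kappa^2\tau^2)\,ds$, whose planar version is studied in [11]. The powers of $N$ are those of the continuum limit of (1).

Our second Hamiltonian contains only the terms of [7], with site-dependent couplings as in [3,5]:

$$H'=\sum_i a_i\,\mathbf n_i\cdot\mathbf n_{i+1}+\sum_i b_i\tau_i+U+V.\tag{4}$$

A *chain of type $K$* is a closed embedded chain with the tame knot type $K$. A *ground state of type $K$* minimizes the energy among these chains. We call the ground states *protected* if they exist, are local minima among all closed chains, are separated from all other knot types by an energy barrier, and form a Lyapunov stable set for the flow (1) on closed chains.

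The links of an embedded closed chain are not collinear, so the constraint $\mathbf G=0$ is regular there. At a local minimum there is thus a unique Lagrange multiplier $\boldsymbol\omega$ such that

$$\delta H=\boldsymbol\omega\cdot\delta\mathbf G\tag{5}$$

for all variations of the unit links. Equation (1) becomes the rigid rotation $\dot{\mathbf n}_i=\boldsymbol\omega\times\mathbf n_i$. The minimum is a *time crystal* if $\boldsymbol\omega\neq0$ [4,7].

---

We prove the following two statements.

**Theorem 1.** *Fix $w$ and $r_{\min}>0$. For each $q\ge1$ there is a $C_0(q,w)\geq 1$ with the following property. Let $K$ have braid index $q$, let $N\ge N_0(K,w,r_{\min})$, and let $C_0\le C\le N^{1/4}$. Then the ground states of $H$ of type $K$ are protected, and each of them rotates with*

$$|\boldsymbol\omega|=(2\pi q)^3\,|w(4\pi^2q^2)|+O(CN^{-1/2}).\tag{6}$$

*For the unknot, the ground state is the regular $N$-gon, and*

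$$|\boldsymbol\omega|=N^3\mu_1\sin(2\pi/N)\,|w(N^2\mu_1)|,\qquad \mu_1=4\sin^2(\pi/N).\tag{7}$$

The choice $C=\log N$ gives a single sequence of Hamiltonians that works for all knots. For constant $w\ne0$, every knot is then a time crystal for large $N$, and

$$\lim_{N\to\infty}\frac{|\boldsymbol\omega(K)|}{|\boldsymbol\omega(\text{unknot})|}=q^3.\tag{8}$$

Alternatively, let $w(x)$ vanish for $x\le8\pi^2$ and equal a nonzero constant for $x\ge12\pi^2$. By (7) the unknot is exactly at rest. Every other knot has $q\ge2$, so by (6) it is a time crystal for large $N$.

**Theorem 2.** *(i) Fix $N$, $r_{\min}$ and the charges $e_i$. For Lebesgue almost every $(a_i,b_i)\in\mathbb R^{2N}$, no closed embedded chain is a static solution for $H'$. Every embedded local minimum is then a time crystal.*

*(ii) Let $U=0$, $r_{\min}>0$ and $-A\le a_i\le-|b_i|-|b_{i+1}|$ for all $i$. For every $K$ and all $N\ge N_0(K,A,r_{\min})$, the ground states of $H'$ of type $K$ are protected.*

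In particular, start from the homogeneous bending and Pauli energy of [7] with $a<0$. For large $N$, almost every sufficiently small perturbation of the couplings makes $K$ a protected time crystal.

In the proofs, the constants in $O(\cdot)$ and $\gtrsim$ never depend on $N$ or $C$. We put

$$\|f\|^2=\sum_i|f_i|^2,\qquad S=\sum_i\sigma_i,\qquad \mu=S/N,\qquad \eta=N^{3/2}\|\mathbf D\|,$$

so that $H_3=CN\eta^2$. We also put $\theta_m=2\pi m/N$, $\mu_m=4\sin^2(\theta_m/2)$ and $E_m=N^3\mu_m$.

A *star of order $m$* is a chain $\mathbf n_i^*=\mathbf u\cos(i\theta_m)+\mathbf v\sin(i\theta_m)$ with $\mathbf u,\mathbf v$ orthonormal. It is a regular planar polygon that winds $m$ times around its center, with normal $\boldsymbol\nu=\mathbf u\times\mathbf v$. It satisfies $(\Delta+\mu_m)\mathbf n^*=0$, $\mathbf J_i=\boldsymbol\nu\sin\theta_m$ and $H_0=E_m$.

We start with protection. The repulsion (2) acts only between vertices, so two links can cross at finite cost. We need a lower bound for that cost. Define

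$$V_0=\sum_{i,d}(r_{\min}/d)^{12},\qquad \beta=r_{\min}^{12}\,(2^{-12}-3^{-12}).$$

On a closed chain $|\mathbf r_{i,d}|\le d$, so $V-V_0$ is a sum of nonnegative terms.

**Lemma 1.** *Let $N\ge8$ and let the Hamiltonian be $F+V$, with $F$ smooth and rotation invariant. Suppose that $F\ge E$ on all chains of type $K$, and that one such chain has $F+V<E+V_0+\beta$. Then the ground states of type $K$ are protected, and they satisfy $|\mathbf r_{i,d}|\ge\frac12$.*

*Proof.* If two adjacent links overlap, then $V=\infty$. If links $i$ and $i+k$ meet, with $2\le k\le N/2$, then $|\mathbf x_{i+k+1}-\mathbf x_i|\le2$. These two vertices are at least three steps apart in both directions along the chain, so $V-V_0\ge\beta$.

Hence for $\beta'<\beta$ the closed chains with $V-V_0\le\beta'$ form a compact set of embedded chains. On this set the knot type is locally constant and $|\mathbf r_{i,d}|^{-12}\le2$. It follows that the chains of type $K$ with $F+V\le E+V_0+\beta'$ form a compact set, which is nonempty for $\beta'$ close to $\beta$. The minimum is therefore attained. It is a local minimum because having type $K$ is an open condition.

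A path that leaves type $K$ reaches a first nonembedded chain. There $F\ge E$ by continuity, so $F+V\ge E+V_0+\beta$. This is the barrier. Finally, the compact sublevel sets above are invariant under (1), and they shrink to the set of ground states as the level decreases to the minimum. This gives stability. ∎

Next we construct an Ansatz of type $K$.

**Lemma 2.** *Let $K$ have braid index $q$, and set $\varepsilon=N^{-3/4}$. For large $N$ there is a chain of type $K$ with*

$$\sigma_i=\mu_q+O(\varepsilon N^{-2}),\qquad \eta=O(\varepsilon),\qquad V-V_0=O(N^{-1}).\tag{9}$$

*Proof.* Since $K$ is the closure of a braid on $q$ strands, for small $\varepsilon>0$ it is represented by

$$\boldsymbol\gamma_\varepsilon(s)=\big((1+\varepsilon\rho(s))\cos2\pi qs,\ (1+\varepsilon\rho(s))\sin2\pi qs,\ \varepsilon z(s)\big).\tag{10}$$

Here $(\rho,z)$ is smooth and $1$-periodic, and for each $s$ it takes $q$ distinct values at the points $s+k/q$. Rescale the curve to length one and parametrize it by arclength. Call the result $\boldsymbol\Gamma_\varepsilon$ and its unit tangent $\mathbf t_\varepsilon$. These depend smoothly on $(\varepsilon,s)$ down to $\varepsilon=0$, so $\mathbf t_\varepsilon=\mathbf t_0+O(\varepsilon)$ together with two derivatives.

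By compactness, different strands at the same azimuth are $\gtrsim\varepsilon$ apart. An azimuthal difference $\phi\in[-\pi,\pi]$ lowers this bound by at most $O(|\phi|)$, and by itself forces a distance $\gtrsim|\phi|$. Hence any two points of $\boldsymbol\Gamma_\varepsilon$ at arc distance at least $1/(4q)$ are $\gtrsim\varepsilon$ apart.

Now set

$$\mathbf n_i=\frac{\mathbf t_\varepsilon(i/N)+\mathbf y}{|\mathbf t_\varepsilon(i/N)+\mathbf y|}.$$

At $\mathbf y=0$ the trapezoidal rule gives $\mathbf G/N=O(N^{-2})$. The derivative of $\mathbf G/N$ in $\mathbf y$ is $\mathrm{diag}(\frac12,\frac12,1)+O(\varepsilon)$ there, and its second derivatives are bounded nearby. By the inverse function theorem, some $\mathbf y=O(N^{-2})$ closes the chain.

The vectors $\mathbf n_i^*=\mathbf t_0(i/N)$ form a star of order $q$. The differences $\mathbf n_i-\mathbf n_i^*$ sample a function that is $O(\varepsilon)$ together with two derivatives. This gives the estimate for $\sigma_i$. It also gives

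$$\mathbf D_i=\mathbf n_i\times(\Delta+\mu_q)(\mathbf n-\mathbf n^*)_i=O(\varepsilon N^{-2}),$$

so $\eta=O(\varepsilon)$.

After a translation, $\mathbf x_i=N\boldsymbol\Gamma_\varepsilon(i/N)+O(1)$, and the azimuth increases strictly along the chain. In each half-plane bounded by the vertical axis, the $q$ points of the chain lie within $O(1)$ of the $q$ points of $N\boldsymbol\Gamma_\varepsilon$. The latter are $\gtrsim N\varepsilon=N^{1/4}$ apart. Linear interpolation in these half-planes is therefore an isotopy, and the chain has type $K$.

For $d\le N/(4q)$ the chain turns by at most $\pi/2+o(1)$ over $d$ links, so $|\mathbf r_{i,d}|\ge d/2$. Summing over these links,

$$d^2-|\mathbf r_{i,d}|^2=\tfrac12\sum_{k,l}|\mathbf n_k-\mathbf n_l|^2=O(d^4N^{-2}).$$

Each such pair contributes $O(d^{-10}N^{-2})$ to $V-V_0$, for a total of $O(N^{-1})$. The remaining pairs are $\gtrsim N^{1/4}$ apart and contribute $O(N^2\cdot N^{-3})$. ∎

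The main step is a rigidity estimate. It shows that a chain of moderate energy is close to a star, and that $H_1+H_2$ differs from the energy of that star only at second order in $\eta$.

**Lemma 3.** *Put $\Lambda=4\pi^2(q+1)^2$ and $\mathbf R_i=\Delta\mathbf n_i+\mu\mathbf n_i$. Let $C\ge C_0(q,w)$ and let $N$ be large. For every closed chain with $H_0\le\Lambda N$ there is a star of order $m$, with $1\le m=O(1)$, such that*

$$\mathbf n_i=\mathbf n_i^*+O(\eta),\quad \mathbf J_i=\boldsymbol\nu\sin\theta_m+O(\eta N^{-1}),\quad \sigma_i=\mu_m+O(\eta N^{-2}),\tag{11}$$

$$\|\mathbf R\|=O(\eta N^{-3/2}),\qquad \sum_i|\tau_i|=O(\eta N^{-2}),\tag{12}$$

$$\tfrac12CN\eta^2\le H_0-E_m\le2CN\eta^2.\tag{13}$$

*If the chain is embedded, it is a closed braid on $m$ strands. All constants depend only on $q$ and $w$.*

*Proof.* Since $\tau_i=(\mathbf n_{i-1}-\mathbf n_i)\cdot\mathbf D_i$, we have $\sum_i|\tau_i|\le\sqrt S\,\|\mathbf D\|$. With $W=\sup|w|$ this gives

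$$|H_2|\le\tfrac12N^2S+\tfrac12W^2N\eta^2.$$

For $C\ge W^2$ we conclude that $S\le2\Lambda/N$ and $\eta^2\le2\Lambda/C$. This proves the second bound in (12). It also shows that a large $C_0$ makes $\eta$ as small as we need. In particular we may assume $\eta\le1$.

*The bond angles are nearly equal.* For all $i$ and $k$,

$$|\mathbf J_i-\mathbf J_k|\le\sqrt N\,\|\mathbf D\|=\eta/N.\tag{14}$$

We have $|\mathbf J_i|^2=\sigma_i-\sigma_i^2/4$. Some $\sigma_i$ is at most $\mu=O(N^{-2})$, so (14) makes every $\mathbf J_i$ of size $O(N^{-1})$. Also $\sigma_i\le S\le1$, and on $[0,1]$ the function $\sigma-\sigma^2/4$ has slope at least $\frac12$. Thus (14) gives $\sigma_i=\mu+O(\eta N^{-2})$. The identity

$$\mathbf R_i=(\mu-\alpha_i)\mathbf n_i+\mathbf D_i\times\mathbf n_i$$

now proves the first bound in (12).

*One Fourier mode dominates.* Let $p_k$ be the fraction of $\|\mathbf n\|^2=N$ carried by the Fourier modes $\pm k$, for $1\le k\le N/2$. The zero mode vanishes because the chain is closed. By Parseval's identity,

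$$\sum_kp_k=1,\qquad\sum_kp_k\mu_k=\mu,\qquad\sum_kp_k(\mu_k-\mu)^2=\frac{\|\mathbf R\|^2}{N}=O(\eta^2N^{-4}).$$

Choose $m$ in this range with $\mu_m$ nearest to $\mu$. Then $(\mu_m-\mu)^2$ is at most the last sum. Since $\mu_m\ge16m^2/N^2$, we get $m=O(1)$. We also get $\sum_kp_k(\mu_k-\mu_m)^2=O(\eta^2N^{-4})$. For $k\ne m$,

$$|\mu_k-\mu_m|=4\Big|\sin\frac{\pi(k-m)}N\,\sin\frac{\pi(k+m)}N\Big|$$

lies between two positive constant multiples of $k^2/N^2$. Therefore

$$\sum_{k\ne m}k^4p_k=O(\eta^2),\qquad H_1-E_m=N^3\sum_{k\neq m}p_k(\mu_k-\mu_m)=O(N\eta^2).\tag{15}$$

By Cauchy–Schwarz, $\sum_{k\ne m}k\sqrt{p_k}=O(\eta)$. Thus $\mathbf n_i=\mathbf u\cos(i\theta_m)+\mathbf v\sin(i\theta_m)$ for some vectors $\mathbf u,\mathbf v$, up to a remainder that is $O(\eta)$ and has first differences $O(\eta/N)$. The Fourier coefficients of $|\mathbf n_i|^2=1$ at frequencies $0$ and $2m$ show that $(\mathbf u,\mathbf v)$ is within $O(\eta)$ of an orthonormal pair. Replacing it by that pair and using $\mathbf J_i=\mathbf n_i\times(\mathbf n_{i+1}-\mathbf n_i)$, we obtain (11).

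*The twist-bend energy is of second order.* We have $\tau_i=\mathbf R_i\cdot\mathbf J_i$, and closure gives $\sum_i\mathbf R_i=\mu\mathbf G=0$. By (12) and (14),

$$\sum_i\tau_i=\sum_i\mathbf R_i\cdot(\mathbf J_i-\mathbf J_1)=O(\eta^2N^{-2}).$$

Since $w(N^2\alpha_i)=w(N^2\mu)+O(\eta)$, this and (12) give $H_2=O(N\eta^2)$. Together with (15) we find $H_0-E_m=(C+O(1))N\eta^2$, which is (13) for large $C_0$.

*The chain is a braid.* Center the star at the origin and translate the chain so that $\mathbf x_1=\mathbf x_1^*$. Then $\mathbf x_i=\mathbf x_i^*+O(N\eta)$, and for small $\eta$

$$\boldsymbol\nu\cdot(\mathbf x_i\times\mathbf n_i)=\tfrac12\cot(\theta_m/2)+O(N\eta)>0.$$

So the azimuth about $\boldsymbol\nu$ increases strictly along every link. The linear homotopy to the star avoids the axis, so the winding number is $m$. ∎

*Proof of Theorem 1.* A chain of type $K$ either has $H_0>\Lambda N\ge E_{q+1}$, or falls under Lemma 3. In the second case $m\ge q$, by the definition of the braid index. In both cases $H_0\ge E_q$.

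For the Ansatz, (9) and the bound $|H_2|\le WN^3\sqrt S\,\|\mathbf D\|$ give $H_0=E_q+o(N)<\Lambda N$. Lemma 3 applies, and comparing (9) with (11) shows that $m=q$. By (13) and (9), the Ansatz has

$$H\le E_q+V_0+O(CN^{-1/2}).$$

The last term tends to zero, so Lemma 1 provides protected ground states. Since $E_{q+1}-E_q\gtrsim N$, each of them has $m=q$. By (13), each satisfies

$$\eta=O(N^{-3/4}),\qquad V-V_0=O(CN^{-1/2}).\tag{16}$$

To find $\boldsymbol\omega$ we test (5) with the variation

$$\delta\mathbf n_i=\boldsymbol\xi-(\boldsymbol\xi\cdot\mathbf n_i)\,\mathbf n_i,$$

where $\boldsymbol\xi$ is any unit vector. This variation opens the chain. By (11),

$$\delta\mathbf G=\tfrac N2\big(\boldsymbol\xi+(\boldsymbol\xi\cdot\boldsymbol\nu)\boldsymbol\nu\big)+O(N\eta).\tag{17}$$

We treat the four energies in turn. Since $\mathbf n_i\cdot\delta\mathbf n_i=0$, the bending energy changes by

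$$\delta H_1=-2N^2\sum_i\mathbf R_i\cdot\delta\mathbf n_i=O(N\eta).$$

For the dihedral energy, the discrete product rule gives $|\delta\mathbf D_i|\le3|\Delta\mathbf n_i|+2\alpha_i$. By (11) and (12), $\|\delta\mathbf D\|=O(N^{-3/2})$, so $\delta H_3=O(CN\eta)$.

For the twist-bend energy, direct computation gives

$$\delta\sigma_i=-\sigma_i\,\boldsymbol\xi\cdot(\mathbf n_i+\mathbf n_{i+1}),$$

$$\delta\tau_i=\mu\,\boldsymbol\xi\cdot\mathbf J_{i-1}+\boldsymbol\xi\cdot\big((\mathbf n_i-\mathbf n_{i-1})\times\mathbf R_i\big)-\boldsymbol\xi\cdot(\mathbf n_{i-1}+\mathbf n_i+\mathbf n_{i+1})\,\tau_i .$$

The first identity shows that the variation of $w(N^2\alpha_i)$ is $O(1)$, so by (12) it contributes $O(N\eta)$ to $\delta H_2$. The last two terms of $\delta\tau_i$ also contribute $O(N\eta)$. We evaluate the first term with (11) and find

$$\delta H_2=N\Omega\;\boldsymbol\xi\cdot\boldsymbol\nu+O(N\eta),\qquad \Omega=N^3\mu_q\sin\theta_q\;w(N^2\mu_q).\tag{18}$$

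For the Pauli energy we abbreviate $\mathbf r=\mathbf r_{i,d}$ and split

$$-\frac{\delta V}{12\,r_{\min}^{12}}=\sum_{i,d}\big(|\mathbf r|^{-14}-d^{-14}\big)\,\mathbf r\cdot\delta\mathbf r+\sum_{i,d}d^{-14}\,\mathbf r\cdot\delta\mathbf r .$$

For $\frac12\le|\mathbf r|\le d$ we have $|\mathbf r|\,(|\mathbf r|^{-14}-d^{-14})\le3(|\mathbf r|^{-12}-d^{-12})$. Also $|\delta\mathbf r|\le N/2$. The first sum is therefore $O(N(V-V_0))$.

In the second sum, $\delta\mathbf r=\sum_{k=i}^{i+d-1}\delta\mathbf n_k-\frac12\delta\mathbf G$. The term $\delta\mathbf G$ drops out, because $\sum_i\mathbf r_{i,d}=0$ for every $d$. Each of the other $d$ terms satisfies

$$\mathbf r\cdot\delta\mathbf n_k=(\mathbf r-d\,\mathbf n_k)\cdot\delta\mathbf n_k=O(d^2/N).$$

The second sum is therefore $O(\sum_dd^{-11})=O(1)$.

Inserting these estimates, together with (16) and (17), into (5) gives

$$\boldsymbol\omega=\Omega\,\boldsymbol\nu+O(CN^{-1/2}).$$

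Since $\Omega=(2\pi q)^3w(4\pi^2q^2)+O(N^{-2})$, this proves (6).

It remains to treat the unknot exactly. By Lemma 3 every closed chain has $H_0\ge E_1$, with equality only for the regular $N$-gon. Lükő's inequality [12] states that, among closed spatial polygons with $N\ge4$ unit edges, the regular polygon maximizes $\sum_i|\mathbf x_{i+d}-\mathbf x_i|^2$ for each $d$. Since $x^{-6}$ is convex and decreasing, the regular polygon also minimizes $V$. It is thus the unique ground state up to rotations.

There $\eta=0$, so the error terms in $\delta\mathbf G$ and $\delta H_0$ vanish. Moreover $\delta V=0$, because it is linear in $\boldsymbol\xi$ and invariant under the rotation by $2\pi/N$ and the reflection in the plane of the polygon. Hence $\boldsymbol\omega=\Omega\boldsymbol\nu$, which is (7). ∎

We now remove the dihedral stiffness. Patrick and Roberts showed that, for generic rotation invariant Hamiltonians, relative equilibria of zero momentum move [13]. We must show that the $2N$ couplings in (4) are already generic enough. For the triangle this was observed in [3,5].

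*Proof of Theorem 2.* We begin with (ii). We have $|\tau_i|\le\sqrt{\sigma_{i-1}\sigma_i}\le\alpha_i$. The conditions on the couplings therefore place the local part of $H'$ between $\sum_ia_i$ and $\sum_ia_i+AS$. The Ansatz has $S=O(N^{-1})$ and $V-V_0=O(N^{-1})$, so Lemma 1 applies with $E=\sum_ia_i$.

For (i), note that a static chain is a critical point of $H'$ on the whole of $(S^2)^N$. An embedded chain never has $\mathbf n_{i+1}=-\mathbf n_i$. Call joint $i$ *straight* if $\mathbf n_{i+1}=\mathbf n_i$, and *bent* if $\mathbf n_{i+1}\neq\pm\mathbf n_i$. A closed embedded chain has a bent joint. After one of finitely many cyclic relabelings, it is joint $1$. We fix the rotations, so that the coordinates are the angle between $\mathbf n_1$ and $\mathbf n_2$, followed by $\mathbf n_3,\dots,\mathbf n_N$. For the moment we do not impose closure.

Consider the function $c_1$ and the pairs $(c_i,\tau_i)$ for $2\le i\le N-1$, where $c_i=\mathbf n_i\cdot\mathbf n_{i+1}$ and $\tau_i=\mathbf J_{i-1}\cdot\mathbf n_{i+1}$. Their Jacobian is block triangular. Its rank is at least one plus the sum of the ranks of the pairs $(c_i,\tau_i)$ as functions of $\mathbf n_{i+1}\in S^2$. Each step $i$ falls into one of five cases.

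| Joint $i-1$ | Joint $i$ | Dimension of the allowed set of $\mathbf n_{i+1}$ | Rank |
|---|---|---|---|
| bent | straight | 0 | 1 |
| straight | straight | 0 | 0 |
| straight | bent | 2 | 1 |
| bent | bent, $\det(\mathbf n_i,\mathbf J_{i-1},\mathbf n_{i+1})=0$ | 1 | 1 |
| bent | bent, $\det(\mathbf n_i,\mathbf J_{i-1},\mathbf n_{i+1})\ne0$ | 2 | 2 |

The chains with a prescribed sequence of cases form a manifold $\Sigma$. Its dimension $\ell$ is one plus the sum of the listed dimensions. Only the third case has rank below dimension. Each occurrence of it ends a run of straight joints, and that run began with the first case, which compensates. So the Jacobian has rank at least $\ell$ at every point of $\Sigma$.

Let $j\le N-1$ be the last bent joint. Turn the links $\mathbf n_{j+1}=\dots=\mathbf n_N$ together in the plane of $\mathbf n_j$ and $\mathbf n_{j+1}$. This motion stays in $\Sigma$ and changes $\mathbf G$ at a nonzero rate. Hence the closed chains in $\Sigma$ lie locally in a submanifold of dimension $\ell-1$.

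Near any closed embedded chain in $\Sigma$, choose an invertible $\ell\times\ell$ submatrix of the Jacobian. The corresponding $\ell$ equations of $dH'=0$ determine $\ell$ of the couplings as smooth functions of the chain and of the other $2N-\ell$ couplings. The couplings that admit a static closed chain in this part of $\Sigma$ thus lie in a smooth image of a manifold of dimension $2N-1$. This is a null set. Countably many such neighborhoods cover all cases. ∎

Finally, the exceptional set in Theorem 2(i) cannot be dropped, even if we consider only nontrivial knots. Take $a_i=a\le0$, $b_i=0$, $U=0$, and let $N$ be a large multiple of four. In (10) choose $q=3$ and $(\rho,z)=(-\sin8\pi s,\cos4\pi s)$. This is the standard figure-eight knot, $(\rho,z)=(\cos4\pi s,\sin8\pi s)$, with its cross-section turned by a right angle.

With $\mathbf y=0$, the Ansatz obeys $\mathbf n_{i+N/4}=P\mathbf n_i$, where $P$ is the rotation by $3\pi/2$ about the vertical axis followed by the horizontal reflection. Since $P$ fixes no nonzero vector, every chain with this symmetry is closed. The argument of Lemma 1 gives a minimizer among the symmetric figure-eight chains. By symmetric criticality [14] it is a critical point of $H'$ on $(S^2)^N$, so it is a static knot. We do not claim that it is a local minimum among all closed chains.

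---

To summarize, every knot type carries a stable Hamiltonian time crystal. For the homogeneous Hamiltonian (3) with constant $w\neq0$, the enhancement proposed in [7] takes the form of the law (8). The factor is $8$ for the trefoil, $27$ for the figure-eight knot, and $\min(p,p')^3$ for the $(p,p')$ torus knot, so it is unbounded. All nontrivial $(2,p)$ torus knots share the factor $8$, so the relevant measure of knottiness is the braid index and not the crossing number.

Our existence results concern long chains, and they do not verify the three $N=12$ simulations of [7]. The frequency law uses the additional term $H_3$ and couplings that grow with $N$. Theorem 2 needs neither, but it uses site-dependent couplings and does not determine the frequency. Whether all knotted ground states move for the exactly homogeneous Hamiltonians of [7] remains open.

[1] F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012); A. Shapere and F. Wilczek, Phys. Rev. Lett. **109**, 160402 (2012).

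[2] P. Bruno, Phys. Rev. Lett. **111**, 070402 (2013); H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).

[3] J. Dai, A. J. Niemi, X. Peng and F. Wilczek, Phys. Rev. A **99**, 023425 (2019).

[4] A. Alekseev, J. Dai and A. J. Niemi, JHEP **08** (2020) 035.

[5] J. Dai, A. J. Niemi and X. Peng, *Classical Hamiltonian time crystals – general theory and simple examples*, arXiv:2005.00586.

[6] A. J. Niemi, *Quantum Hamiltonian time crystals from covariant quantum Landau–Lifshitz–Gilbert relaxation*, arXiv:2610.39886.

[7] J. Dai, X. Peng and A. J. Niemi, *Topologically enhanced time crystals and molecular knots*, arXiv:1910.13787.

[8] *From Feynman's ratchet to timecrystalline molecular motors*, arXiv:2304.12118.

[9] R. Gallotti and O. Pierre-Louis, arXiv:cond-mat/0610664; H. Gerlach, P. Reiter and H. von der Mosel, arXiv:1510.06171; Y. Diao, C. Ernst and P. Reiter, arXiv:2108.11790.

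[10] P. Reiter and H. von der Mosel, arXiv:2609.22575; T. Miura, arXiv:2609.27643.

[11] B. Andrews, J. McCoy, G. Wheeler and V.-M. Wheeler, Geom. Topol. **24**, 1019 (2020).

[12] G. Lükő, Israel J. Math. **4**, 23 (1966), Theorem III. For the same use of this inequality see S. Scholtes, arXiv:1311.3056, Lemma 5.

[13] G. W. Patrick and R. M. Roberts, *The transversal relative equilibria of a Hamiltonian system with symmetry*, arXiv:math/9902098.

[14] R. S. Palais, Commun. Math. Phys. **69**, 19 (1979).
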